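\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate,float}

\def\F{\mathbb{F}}
\def\K{\mathbb{K}}
\def\E{\mathbb{E}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\bG{\mathbf{G}}
\def\bL{\mathbf{L}}
\def\bT{\mathbf{T}}
\def\bU{\mathbf{U}}
\def\calA{\mathcal{A}}
\def\calF{\mathcal{F}}
\def\calH{\mathcal{H}}
\def\calI{\mathcal{I}}
\def\calL{\mathcal{L}}
\def\calO{\mathcal{O}}
\def\calP{\mathcal{P}}
\def\calY{\mathcal{Y}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Mat}{\operatorname{M}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\setminus}{\smallsetminus}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
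\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}[section]

\title{Products of two word values in Chevalley groups over infinite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a simply connected Chevalley group over an infinite field, of type other than $A_1$, $B_2$ and $G_2$.

It is known that, given three non-trivial group words, every non-central element of $G$ is a product of values of these words.

We prove that two words suffice, which is optimal. This is the counterpart, for these groups, of the solution of the Waring problem for finite simple groups. The same result is obtained for three families of twisted groups.
\end{abstract}

\section{Introduction}

\subsection{The problem}

Throughout, $\F$ is an infinite field of arbitrary characteristic. A \textbf{word} is an element $w$ of a free group of finite rank $d$. Given a group $G$, we write $w(G)$ for the set of all values $w(g_1,\dots,g_d)$ with $g_1,\dots,g_d$ in $G$. This set contains $1$ and is invariant under every automorphism of $G$.

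Let $w_1$ and $w_2$ be non-trivial words. Larsen, Shalev and Tiep \cite{LST} proved that $S=w_1(S)\,w_2(S)$ for every large enough finite non-abelian simple group $S$. Hui, Larsen and Shalev \cite{HLS} opened the corresponding Waring problem for a Chevalley group $G$ over an infinite field: how many non-trivial words are needed for the product of their sets of values to contain all the non-central elements of $G$? To our knowledge, the best answers so far are the following ones:
\begin{itemize}
\item two words suffice over the real and $p$-adic fields \cite{HLS};
\item over any infinite field four words suffice, and three suffice for $\SL_n$ with $n\geq 3$ \cite{HLS};
\item over any infinite field three words suffice outside of the types $B_2$ and $G_2$, by a theorem of Egorchenkova and Gordeev \cite{EgG};
\item two words suffice for some special kinds of elements, such as the split regular semisimple ones in certain types \cite{Eg}.
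\end{itemize}
Whether two words suffice has remained open, even for the groups $\SL_n(\Q)$.

The difficulty is easy to locate. If both words have a regular value in a split maximal torus, one concludes with the Gauss decomposition of Ellers and Gordeev (see \cite{CEG}). Over a general field, however, we only know that the values of a word are Zariski dense, and a dense subset of $\SL_n(\Q)$ may well consist of matrices without any rational eigenvalue. Hence we must work with factors whose characteristic polynomials do not split. We do so by combining two techniques:
\begin{itemize}
\item A parabolic form of the Gauss decomposition, suggested in part by the \emph{space-pullback technique}, which de Seguins Pazzis \cite{dSP1,dSP2} devised to decompose symplectic transformations into involutions. This parabolic form moves our problem to a Levi subgroup of type $A$.
\item A construction of pairs of matrices from a plane curve with one rational point, which solves the problem in type $A$ without any eigenvalue.
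\end{itemize}

\subsection{Main result, and structure of the article}

\begin{theo}[Main theorem]\label{theo:main}
Let $\bG$ be a simply connected, absolutely almost simple group over an infinite field $\F$, and set $G:=\bG(\F)$. Assume that $\bG$ is
\begin{itemize}
\item either split, and of type other than $A_1$, $B_2$ and $G_2$;
\item or quasi-split of type ${}^2A_{2n-1}$ $(n\geq 3)$, ${}^2D_n$ $(n \geq 4)$ or ${}^2E_6$.
\end{itemize}
Let $w_1,w_2,w_3$ be non-trivial words. Then:
\begin{enumerate}[(a)]
\item Every non-central element of $G$ belongs to $w_1(G)\,w_2(G)$.
\item The simple group $S:=G/Z(G)$ satisfies $S=w_1(S)\,w_2(S)$.
\item One has $G=w_1(G)\,w_2(G)\,w_3(G)$.
\end{enumerate}
\end{theo}

In particular, all Chevalley groups of rank at least $3$ are covered, with no condition that links the rank or the field to the words. The numbers of factors cannot be lowered in general (Section \ref{section:optimal}). We do not settle the split types $A_1$, $B_2$ and $G_2$, nor the other twisted types.

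The heart of the proof is a result on matrices. Denote by $\chi_x$ the characteristic polynomial of a matrix $x$, and by $\calP_n$ the affine space of all monic polynomials of degree $n$ with constant coefficient $(-1)^n$. For $n \geq 2$, we call $g\in \SL_n(\F)$ \textbf{admissible} when it is not scalar and, in case $n=2$, its eigenvalues lie in $\F$.

\begin{theo}\label{theo:pairs}
Let $g\in \SL_n(\F)$ be admissible. There is a non-empty Zariski open subset $\Omega_g$ of $\calP_n\times \calP_n$ such that, for every $\F$-point $(p,q)$ of $\Omega_g$, there exist $x,y$ in $\SL_n(\F)$ with
$$g=xy, \qquad \chi_x=p \qquad \text{and} \qquad \chi_y=q.$$
\end{theo}

The classical theorems of this kind, due to Sourour \cite{Sourour} and Lev \cite{Lev}, require that at least one of $p$ and $q$ splits over $\F$. Here $p$, $q$ and $\chi_g$ can all be irreducible.

The article is laid out as follows.
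\begin{itemize}
\item Section \ref{section:review} collects the known results that we use.
\item Theorem \ref{theo:pairs} is proved in Section \ref{section:pairs}, which can be read independently.
\item In Section \ref{section:pullback}, the Gauss decomposition is adapted to our groups.
\item In Section \ref{section:final}, we derive Theorem \ref{theo:main} and discuss its optimality.
\end{itemize}

\section{A review of known results}\label{section:review}

Algebraic groups are written in boldface, and their groups of $\F$-points in italics.

\subsection{Values of words}

Let $\mathbf{H}$ be a connected semisimple group over $\F$. As $\F$ is infinite, $H$ is Zariski dense in $\mathbf{H}$ \cite[18.3]{BorelLAG}. By Borel's theorem \cite{Borel}, every non-trivial word induces a dominant morphism $\mathbf{H}^d \to \mathbf{H}$. This yields:

\begin{lemma}\label{lemma:dense}
For every non-trivial word $w$, the set $w(H)$ is Zariski dense in~$\mathbf{H}$.
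\end{lemma}

\subsection{Parabolic subgroups and corners}\label{section:corners}

Let $\bG$ be as in Theorem \ref{theo:main}. We fix opposite Borel subgroups $\bT\bU$ and $\bT\bU^-$, defined over $\F$. Let $\Pi$ be the set of absolute simple roots, numbered as in Bourbaki, and let $\omega_\alpha$ be the fundamental weight attached to $\alpha\in \Pi$. The Galois group of $\F$ permutes $\Pi$. We denote by $\K_\alpha$ the field of definition of $\alpha$, which is $\F$ or a separable quadratic extension of it.

A subset $I$ of $\Pi$ determines opposite parabolic subgroups $\bL_I\bU_I$ and $\bL_I\bU_I^-$, with common Levi subgroup $\bL_I$. The derived group $\bL'_I$ of $\bL_I$ is simply connected. All these groups are defined over $\F$ when $I$ is Galois-stable.

Let $V_\alpha$ be the irreducible $\bG$-module with highest weight $\omega_\alpha$. It is defined over $\K_\alpha$. Let $V_{\alpha,I}$ be the sum of its weight spaces for the weights in $\omega_\alpha-\sum_{\beta\in I}\Z_{\geq 0}\,\beta$. This is the irreducible $\bL_I$-module with highest weight $\omega_\alpha$ \cite[II.2.11]{Jantzen}. For $x\in \bG$, the \textbf{corner} $\rho_{\alpha,I}(x)$ is the endomorphism of $V_{\alpha,I}$ obtained by applying $x$ and then projecting along the other weight spaces. By looking at weights, one finds
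\begin{equation}\label{eq:corner}
\rho_{\alpha,I}(u^-\ell\, x\, \ell' u)=\rho_{\alpha,I}(\ell)\,\rho_{\alpha,I}(x)\,\rho_{\alpha,I}(\ell')
\end{equation}
for all $u^-\in \bU_I^-$, $u\in \bU_I$ and $\ell,\ell'$ in $\bL_I$.

If $\alpha\notin I$, then $V_{\alpha,I}$ is the highest weight line and $\bL'_I$ acts trivially on it. In that case the corner is a scalar, which we denote by $\Delta_\alpha(x)$. Thus $\Delta_\alpha(u^-\tau u)=\omega_\alpha(\tau)$ for $u^-\in \bU^-$, $\tau\in \bT$ and $u\in \bU$. If $x\in G$ and if $\alpha,\alpha'$ are Galois conjugate, then so are $\Delta_\alpha(x)$ and $\Delta_{\alpha'}(x)$.

By the Bruhat decomposition, the open cell $\bU_I^-\bL_I\bU_I$ is the set on which none of the $\Delta_\beta$, for $\beta\notin I$, vanishes. Moreover, $\bL'_I$ is the common kernel in $\bL_I$ of the characters $\omega_\beta$, for $\beta\notin I$. Hence:

\begin{lemma}\label{lemma:cell}
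Let $I \subseteq \Pi$ be Galois-stable, and let $x\in G$. If $\Delta_\beta(x)=1$ for all $\beta\in \Pi\setminus I$, then $x\in U_I^-L'_IU_I$.
\end{lemma}

We will apply the following theorem of Ellers and Gordeev over an algebraic closure $\overline{\F}$ only.

\begin{theo}[Gauss decomposition, see \cite{CEG}]\label{theo:Gauss}
Let $g\in \bG(\overline{\F})$ be non-central, and let $\tau\in \bT(\overline{\F})$. Then some conjugate of $g$ in $\bG(\overline{\F})$ belongs to $\bU^-\tau\,\bU$.
\end{theo}

\subsection{Recognizing conjugacy classes}

For $a\in \bL_I$, we set
$$\delta_I(a):=\det\bigl(\Ad(a)-1 \mid \Lie \bU_I\bigr) \quad \text{and} \quad \delta^-_I(a):=\det\bigl(\Ad(a)-1 \mid \Lie \bU^-_I\bigr).$$

\begin{lemma}\label{lemma:recog}
Let $I$ be Galois-stable, and let $a\in L_I$. If $\delta_I(a)\neq 0$, then every element of $aU_I$ is conjugate to $a$ in $G$. If $\delta^-_I(a)\neq 0$, the same holds for every element of $U_I^-a$.
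\end{lemma}

\begin{proof}
The group $U_I$ has a finite filtration $U_I=U_{(1)}\supset U_{(2)}\supset\cdots$ by normal $L_I$-stable subgroups, whose successive quotients are vector spaces and, as $L_I$-modules, subquotients of $\Lie \bU_I$ \cite[XXVI.2.1]{SGA3}. Let $v\in U_{(i)}$. As $1-\Ad(a^{-1})$ is bijective on $U_{(i)}/U_{(i+1)}$, there is $h\in U_{(i)}$ such that $(a^{-1}h^{-1}a)\,v\,h\in U_{(i+1)}$. This means that $h^{-1}(av)h\in aU_{(i+1)}$, and we conclude by induction. The second statement is proved likewise, since $U_I^-a=aU_I^-$.
\end{proof}

\section{Prescribing the characteristic polynomials of two factors}\label{section:pairs}

Here we prove Theorem \ref{theo:pairs}. We fix an admissible $g\in \SL_n(\F)$. Its invariant factors are denoted by $h_1,\dots,h_m$; they are monic and non-constant, and $h_{j+1}$ divides $h_j$. As $g$ is not scalar, $m\leq n-1$ and $\deg h_1\geq 2$.

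\subsection{Rank one perturbations of scalar matrices}

Assume that $m=n-1$. Then $\rk(g-\lambda I_n)=1$ for some $\lambda\in \F\setminus\{0\}$: if $n\geq 3$ we take the root of $h_2$, which has degree $1$, and if $n=2$ we use admissibility. We follow Levelt's construction of hypergeometric groups (see \cite{BH}).

For $q\in \calP_n$, set $q^*:=q(0)^{-1}t^nq(\lambda/t)$. Let $\Omega_g$ be the non-empty open set defined by $p\neq q^*$. Given an $\F$-point $(p,q)$ of it, let $x$ and $c$ be the companion matrices of $p$ and $q^*$, and set $y:=\lambda c^{-1}$. Then $\chi_y=q$, $\det(xy)=1$, and $xy-\lambda I_n=(x-c)\,y$ has rank $1$.

Thus both $g$ and $xy$ have the form $\lambda(I_n+A)$, with $\rk A=1$ and $\lambda^n(1+\tr A)=1$. Matrices of rank $1$ with the same trace are similar. Hence $g$ is similar to $xy$, which settles this case.

\medskip
In the remainder of the section, we assume that $m\leq n-2$.

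\subsection{A family of plane curves}

We will first choose the polynomial $\det(tI_n-g-zx)\in \F[t,z]$, and only then look for $x$. This relies on the classical correspondence between linear determinantal representations of a plane curve and sheaves without cohomology \cite{BNR,Beauville}. Reading the spectra of two matrices and of their product on the sides of a triangle is a device that Speyer used for Horn's problem \cite{Speyer}. Our task is to make the construction rational over $\F$ while controlling the similarity class of $g$.

Set $H_j:=h_{j+1}\cdots h_m$ for $0\leq j<m$, and $H_j:=1$ for $j\geq m$. In particular $H_0=\chi_g$. For $1\leq j\leq n-1$, set $e_j:=n-j-\deg H_j$. If $j\leq m$ then $e_j=\sum_{i\leq j}(\deg h_i-1)$, and otherwise $e_j=n-j$. Hence
$$e_j\geq 1 \quad (1 \leq j \leq n-1) \qquad \text{and} \qquad e_m=n-m\geq 2.$$
Let $\calA$ be the affine space of all polynomials
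$$f=\sum_{j=0}^n a_j(t)\,H_j(t)\,z^j,$$
where $a_0=1$, $a_n=(-1)^n$, and $\deg a_j\leq e_j$ for $1\leq j\leq n-1$. We use the coefficients of $a_1,\dots,a_{n-1}$ as coordinates on $\calA$. Every such $f$ has total degree $n$ and is monic of degree $n$ in $t$. Denoting by $f^\infty$ its homogeneous part of degree $n$, we set
$$\partial f:=\bigl(f^\infty(t,1),\,f(0,-t)\bigr)\in \calP_n\times \calP_n.$$

\begin{lemma}\label{lemma:boundary}
Let $x \in \Mat_n(\F)$ be such that $f:=\det(tI_n-g-zx)$ belongs to $\calA$. Then $\det x=1$ and $\partial f=(\chi_x,\chi_{x^{-1}g})$.
\end{lemma}

\begin{proof}
We have $f^\infty=\det(tI_n-zx)$, so $\chi_x=f^\infty(t,1)\in \calP_n$ and $\det x=1$. Then $f(0,-t)=\det(tx-g)=\det(tI_n-x^{-1}g)$.
\end{proof}

Let $\calY$ be the variety of all triples $(f,t_0,z_0)$ such that $f\in \calA$, $t_0z_0\neq 0$ and $f(t_0,z_0)=0$. The next lemma is our source of rational points.

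\begin{lemma}\label{lemma:rational}
For some $e \geq 0$, there is an $\F$-isomorphism
$$\calY\simeq (\calP_n\times \calP_n)\times \mathbb{A}^e\times \mathbb{G}_m^2$$
under which $(f,t_0,z_0)\mapsto \partial f$ becomes the first projection.
\end{lemma}

\begin{proof}
The coordinates of $\partial f$ are the coefficient of $t^{e_j}$ in $a_j$ and the scalar $(-1)^jH_j(0)\,a_j(0)$, for $1\leq j\leq n-1$. Since $e_j\geq 1$ and $H_j(0)\neq 0$, they are non-zero multiples of $2(n-1)$ distinct coordinates of $\calA$. The coefficient of $t$ in $a_m$ is not one of those, because $e_m\geq 2$. Finally, as $t_0z_0^m\neq 0$, the equation $f(t_0,z_0)=0$ expresses that coefficient in terms of $t_0$, $z_0$ and the other coordinates.
\end{proof}

From now on, $\E_0:=\F(\calA)$ is the function field of $\calA$, and $f\in \E_0[t,z]$ is the generic element of $\calA$. Let $C\subset \mathbb{P}^2$ be the projective curve over $\E_0$ with affine equation $f=0$. Since $f$ is monic of degree $n$ in $t$, the function $z$ extends to a finite morphism $\pi:C\to \mathbb{P}^1$ of degree $n$, and $\pi^*\calO(1)=\calO_C(1)$. All the points of $C$ on the line $z=0$ are affine.

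\begin{lemma}\label{lemma:Bertini}
The curve $C$ is geometrically integral, and it is smooth outside of the line $z=0$.
\end{lemma}

\begin{proof}
Let $X$ be the open subset $z\neq 0$ of the affine plane. We can write
$$z^{-m}f=\varphi_0+\sum_{i\geq 1}c_i\,\varphi_i,$$
where the $c_i$ are the coordinates of $\calA$ and the $\varphi_i$ are regular functions on $X$. Among the $\varphi_i$ with $i\geq 1$ we find $1$ and $t$, which come from $a_m$, and also $z$, which comes from $a_{m+1}$ (note that $m+1\leq n-1$). Hence these functions embed $X$ in an affine space, and $C\cap X$ is the generic hyperplane section of $X$. By Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jouanolou}, it is smooth and geometrically irreducible.

Neither the line $z=0$ nor the line at infinity is a component of $C$. Lastly, $f^\infty(t,1)$ is the generic element of $\calP_n$, which is separable. So $C$ meets the line at infinity in $n$ distinct points, and it is smooth there.
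\end{proof}

\subsection{An ideal that encodes the invariant factors}

In the domain $R:=\E_0[t,z]/(f)$, consider the ideal
$$M:=(\eta_1,\dots,\eta_m), \qquad \text{where} \quad \eta_j:=H_j(t)\,z^j.$$
It contains $\eta_m=z^m$. Therefore it extends to an ideal sheaf $\calI$ on $C$ that equals $\calO_C$ outside of the line $z=0$.

\begin{lemma}\label{lemma:fibre}
The $\E_0[t]$-module $M/zM$ is isomorphic to $\bigoplus_{j=1}^m \E_0[t]/(h_j)$.
\end{lemma}

\begin{proof}
This module is generated by the classes of $\eta_1,\dots,\eta_m$. For $j\geq 2$ we have $h_j\eta_j=z\eta_{j-1}$, and the relation $f=0$ gives
$$h_1\eta_1=zH_0=-z\sum_{j=1}^n a_jH_jz^j\in zM.$$
Hence $M/zM$ is a quotient of the stated direct sum, which has dimension $n$. On the other hand, $M$ is a non-zero ideal of $R$, so it is free of rank $n$ over $\E_0[z]$. Thus $M/zM$ also has dimension $n$.
\end{proof}

\begin{lemma}\label{lemma:normal}
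Let $\nu:D\to C_{\overline{\E_0}}$ be the normalization. Over $\overline{\E_0}$, we have $\calI\simeq \nu_*\calL$ for some line bundle $\calL$ on $D$.
\end{lemma}

\begin{proof}
It suffices to show that $\calI$ is an ideal of $\nu_*\calO_D$. By Lemma \ref{lemma:Bertini}, this needs only be checked, after completion, at the points $(\lambda,0)$ where $\lambda\in \overline{\F}$ is an eigenvalue of $g$. Set $s:=t-\lambda$ and $\Lambda:=\overline{\E_0}[[s]]$, and let $v$ be the valuation of $\Lambda$. Set $\kappa_j:=v(h_j)$, and let $\mu\leq m$ be such that
$$\kappa_1\geq \cdots\geq \kappa_\mu>0 \qquad \text{and} \qquad \kappa_j=0 \quad \text{for } j>\mu.$$

We view $f$ in $\Lambda[z]$. The elements $a_1(\lambda),\dots,a_\mu(\lambda)$ are algebraically independent over $\overline{\F}$, and in particular non-zero. So, for $0\leq j\leq \mu$, the coefficient of $z^j$ in $f$ has valuation $\sum_{l>j}\kappa_l$. The descending part of the Newton polygon of $f$ passes through all the corresponding points, and its slopes are the integers $-\kappa_1,\dots,-\kappa_\mu$. The coefficients of the residual polynomial of each side are consecutive terms of the list $1,a_1(\lambda),\dots,a_\mu(\lambda)$, up to non-zero factors from $\overline{\F}$. Hence these residual polynomials are separable. By Hensel's lemma, $f$ has exactly $\mu$ roots $z_1,\dots,z_\mu$ of positive valuation, they belong to $\Lambda$, and
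$$v(z_i)=\kappa_i \qquad \text{and} \qquad v(z_i-z_{i'})=\kappa_{i'} \quad \text{for } i<i'.$$
The completed local ring of $C$ is then $\Lambda[z]/\prod_i(z-z_i)$. Its normalization is $\Lambda^\mu$, in which $z$ becomes $(z_1,\dots,z_\mu)$.

The $i$-th component of $\eta_j$ has valuation $j\kappa_i+\sum_{l>j}\kappa_l$. Going from $j-1$ to $j$ adds $\kappa_i-\kappa_j$ to this number, so it is minimal for $j=i$, where it equals $v_i:=i\kappa_i+\sum_{l>i}\kappa_l$. Therefore the completion of $M$ is included in the ideal $\prod_i s^{v_i}\Lambda$ of $\Lambda^\mu$. Besides, Vandermonde's formula gives
$$v\Bigl(\det\bigl(H_jz_i^j\bigr)_{1\leq i,j\leq \mu}\Bigr)=\sum_{j}\sum_{l>j}\kappa_l+\sum_i\kappa_i+\sum_i(i-1)\,\kappa_i=\sum_i v_i.$$
So $\eta_1,\dots,\eta_\mu$ already span $\prod_i s^{v_i}\Lambda$ over $\Lambda$, and the inclusion is an equality.
\end{proof}

\subsection{Removing the cohomology with a single point}

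In characteristic $0$, the next lemma follows from the non-vanishing of a Wronskian. The freedom in the choice of $N$ is there for positive characteristics; compare with Neeman's work on Weierstrass points \cite{Neeman}.

\begin{lemma}\label{lemma:acyclic}
Let $D$ be a smooth connected projective curve over an algebraically closed field. Let $\calL$ and $\calH$ be line bundles on $D$, with $n:=\deg \calH>0$. There exist integers $N$ and $r$ such that, for all points $Q$ outside of a finite subset of $D$, the bundle $(\calL\otimes \calH^{N})(-rQ)$ has no cohomology. The same integers and the same finite subset work over every extension field.
\end{lemma}

\begin{proof}
Let $r_0$ be the Euler characteristic of $\calL$. For $N\in \Z$, the bundle $(\calL\otimes \calH^N)(-(r_0+nN)Q)$ has Euler characteristic $0$. The points $Q$ for which it has a non-zero section form a closed subset $D_N$ of $D$, whose formation commutes with field extensions. We must show that $D_N\neq D$ for some $N$. To do so, we may assume that the ground field is uncountable.

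Suppose that $D_N=D$ for all $N$. Let $\mathcal{J}$ be the Jacobian of $D$. Among the classes of line bundles with Euler characteristic $0$, those with a non-zero section form a proper closed subset $\Theta$. Denote by $b(Q)$ the class of $\calL(-r_0Q)$, and by $c(Q)\in \mathcal{J}$ the one of $\calH(-nQ)$. Our assumption reads $b(Q)+\Z\,c(Q)\subseteq \Theta$. Hence, for every $Q$, the Zariski closure of $\Z\,c(Q)$ is a proper closed subgroup of $\mathcal{J}$.

An abelian variety has only countably many closed subgroups: each abelian subvariety is the image of an endomorphism, the endomorphism ring is countable, and each quotient has countably many finite subgroups. So a single proper closed subgroup $\mathcal{J}'$ contains $c(Q)$ for infinitely many $Q$, and hence for all $Q$. Then $\mathcal{J}'$ contains all the classes $n(Q-Q')$. These generate $n\mathcal{J}=\mathcal{J}$, which is a contradiction.
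\end{proof}

\subsection{Conclusion}

Let $\E:=\F(\calY)$. This is also the function field of $C$ over $\E_0$, and the generic point of $C$ yields a point $P\in C(\E)$. This point is affine, lies outside of the line $z=0$, and is not algebraic over $\E_0$.

\begin{prop}\label{prop:generic}
There exists $x\in \Mat_n(\E)$ such that $\det(tI_n-g-zx)=f$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lemma:acyclic} to the bundle $\calL$ of Lemma \ref{lemma:normal} and to $\calH:=\nu^*\calO_C(1)$. As $P$ is a smooth point, we can define on $C_\E$ the sheaf
$$\calF:=\calI\otimes \calO_C(N)\otimes \calO_C(-rP).$$
Over $\overline{\E}$ it becomes $\nu_*\bigl((\calL\otimes \calH^N)(-rP)\bigr)$, and $P$ avoids the finite exceptional set. Hence $\calF$ has no cohomology. The direct image $\pi_*\calF$ is then a vector bundle of rank $n$ on $\mathbb{P}^1$ with no cohomology, so $\pi_*\calF\simeq \calO(-1)^{\oplus n}$.

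Let $\Gamma$ be the module of sections of $\calF$ over the affine part of $C_\E$. We identify $H^0(\calF(i))$ with the space of all elements of $\Gamma$ that have poles of order at most $i$ at infinity. Set $W:=H^0(\calF(1))$. The structure of $\pi_*\calF$ shows that
$$\dim W=n, \qquad \Gamma=\bigoplus_{i\geq 0}z^iW \qquad \text{and} \qquad H^0(\calF(2))=W\oplus zW.$$
Since $t$ is a section of $\calO_C(1)$, we have $tW\subseteq W\oplus zW$. Thus there are endomorphisms $g'$ and $x'$ of $W$ such that
$$\forall \xi\in W, \quad t\,\xi=g'(\xi)+z\,x'(\xi).$$
In other words, $g'+zx'$ represents the multiplication by $t$ on the free $\E[z]$-module $\Gamma$. As $\Gamma\otimes \E(z)$ is one-dimensional over the field $\E(z)[t]/(f)$, we get $\det(t-g'-zx')=f$.

Finally, $g'$ represents the multiplication by $t$ on $\Gamma/z\Gamma$. On the affine part of $C_\E$ minus $P$, the sheaves $\calF$ and $\calI$ coincide, so $\Gamma/z\Gamma\simeq (M/zM)\otimes \E$. By Lemma \ref{lemma:fibre}, $g'$ has the same invariant factors as $g$. We choose a basis of $W$ in which its matrix is $g$, and we let $x$ be the matrix of $x'$.
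\end{proof}

The entries of this matrix are regular on a non-empty open subset $\calY^0$ of $\calY$, defined over $\F$. Let $\Omega_g$ be the image of $\calY^0$ in $\calP_n\times \calP_n$. By Lemma \ref{lemma:rational}, it is open, and the fibre of $\calY^0$ above any $\F$-point $(p,q)$ of $\Omega_g$ is a non-empty open subset of an affine space. As $\F$ is infinite, that fibre has an $\F$-point. Specializing there gives $x\in \Mat_n(\F)$ such that $\det(tI_n-g-zx)$ belongs to $\calA$ and is mapped to $(p,q)$ by $\partial$. Lemma \ref{lemma:boundary} shows that $x$ and $y:=x^{-1}g$ have the required properties. This proves Theorem \ref{theo:pairs}.

\section{A parabolic Gauss decomposition in Chevalley groups}\label{section:pullback}

\subsection{A comparison with the space-pullback technique}

In \cite{dSP1,dSP2}, a symplectic transformation $g$ is decomposed in three steps. One selects a totally singular subspace $W$ that is in general position with respect to $g(W)$. One then multiplies $g$ by an involution that carries $g(W)$ back onto $W$, in such a way that the effect of the product on $W$ is a chosen one. Finally, when the characteristic polynomial of that effect is prime to its reciprocal, it determines the part of the product that is built on $W$.

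Our reduction resembles these three steps, with a map that stabilizes a second subspace in place of the involution. For instance, let $W$ and $W'$ be the Lagrangians that are stabilized by two opposite Siegel parabolic subgroups, and assume that $W'$ is transverse to $g(W)$. Then $g=u^-\ell u$ with $\ell\in \GL(W)$. For any $a\in \GL(W)$, the map $(u^-a)^{-1}$ stabilizes $W'$ and pulls $g(W)$ back onto $W$, and its product with $g$ acts on $W$ as $a^{-1}\ell$.

In general, subspaces become parabolic subgroups and coprimality becomes the non-vanishing of $\delta_J$. The following statement is the parabolic form of an argument that goes back to Sourour \cite{Sourour} and to Ellers and Gordeev.

\begin{lemma}[Pullback lemma]\label{lemma:pullback}
Let $J\subseteq \Pi$ be Galois-stable, and let $g=u^-\ell u$ with $u^-\in U_J^-$, $\ell\in L_J$ and $u\in U_J$. Assume that $\ell=ab$, with $a,b$ in $L_J$ and $\delta_J^-(a)\,\delta_J(b)\neq 0$. Then $g$ is the product of a conjugate of $a$ and of a conjugate of $b$.
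\end{lemma}

\begin{proof}
Write $g=(u^-a)(bu)$ and apply Lemma \ref{lemma:recog}.
\end{proof}

Word values in $L_J$ lie in $L'_J$ as soon as the word is a product of commutators. So we need $\delta_J$ not to vanish identically on $\bL'_J$, and we need to bring $\ell$ into $L'_J$, in a position where Theorem \ref{theo:pairs} applies.

\subsection{Choosing the parabolic subgroup}

In the split type $A$, we simply take $J:=\Pi$, so that $L'_J=G$ and $\delta_J=\delta_J^-=1$. In the other types, $J$ is given by Table \ref{table}, along with an auxiliary subset $I$ and a root $\alpha\in I$. There, $\K$ is the quadratic splitting field of a twisted group, and roots are designated by their Bourbaki index.

\begin{table}[H]
\caption{The data for the reduction}\label{table}
\begin{center}
\small
\begin{tabular}{|c||c|c||c|c|c|}
\hline
Type & $\Pi\setminus J$ & $L'_J$ & $I$ & $\alpha$ & $L'_I$ \\
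\hline\hline
$B_n$, $C_n$ $(n\geq 3)$ & $n$ & $\SL_n(\F)$ & $n$ & $n$ & $\SL_2(\F)$ \\
\hline
$D_n$ $(n\geq 4)$ & $n$ & $\SL_n(\F)$ & $n$ & $n$ & $\SL_2(\F)$ \\
\hline
$E_n$ $(n=7,8)$ & $2$ & $\SL_n(\F)$ & $2$ & $2$ & $\SL_2(\F)$ \\
\hline
${}^2A_{2n-1}$ $(n\geq 3)$ & $n$ & $\SL_n(\K)$ & $n$ & $n$ & $\SL_2(\F)$ \\
\hline
${}^2D_n$ $(n\geq 4)$ & $n-1,n$ & $\SL_{n-1}(\F)$ & $n-1,n$ & $n$ & $\SL_2(\K)$ \\
\hline\hline
$F_4$ & $3$ & $\SL_3(\F)\times \SL_2(\F)$ & $3,4$ & $4$ & $\SL_3(\F)$ \\
\hline
$E_6$ & $5$ & $\SL_5(\F)\times \SL_2(\F)$ & $5,6$ & $6$ & $\SL_3(\F)$ \\
\hline
${}^2E_6$ & $3,5$ & $\SL_3(\F)\times \SL_2(\K)$ & $1,3,5,6$ & $6$ & $\SL_3(\K)$ \\
\hline
\end{tabular}
\end{center}
\end{table}

In every row, $\Pi\setminus J$ is a Galois orbit. The group $L'_J$ has exactly one factor $\SL_d$ with $d\geq 3$, which we call its \textbf{large factor}, and the simple roots of that factor are those of $\Pi\setminus I$.

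\begin{lemma}\label{lemma:regular}
Neither $\delta_J$ nor $\delta_J^-$ vanishes identically on $\bL'_J$.
\end{lemma}

\begin{proof}
The torus $\bT\cap \bL'_J$ is generated by the coroots of $J$. On it, each of the two functions is a product of factors $\tau \mapsto \varphi(\tau)-1$, where $\varphi$ is a root. So it suffices to check that no root is orthogonal to all of $J$.

In the classical types, a root has one or two non-zero coordinates in the usual basis. A vector orthogonal to $J$ has constant coordinates on certain blocks: one block of size $n$ for $B_n$, $C_n$ and $D_n$; two blocks of size $n$ for ${}^2A_{2n-1}$; one block of size $n-1$ for ${}^2D_n$. These blocks have size at least $3$, so a root that is orthogonal to $J$ vanishes on them. This is impossible, because the roots of $D_n$ have two non-zero coordinates.

In the split exceptional types, write $\Pi\setminus J=\{\beta\}$. A root that is orthogonal to $J$ is proportional to $\omega_\beta$, so it is dominant up to sign. Yet the dominant roots are $\omega_2$ in $E_6$, $\omega_1$ in $E_7$, $\omega_8$ in $E_8$, and $\omega_1,\omega_4$ in $F_4$.

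In type ${}^2E_6$, a weight that is orthogonal to $J$ reads $i\omega_3+j\omega_5$ with $i,j$ in $\Z$. Its squared length is $\frac{2}{3}\bigl(4(i+j)^2+i^2+j^2\bigr)$, which never equals $2$.
\end{proof}

\subsection{Adapting the position of an element}

We start with a computation in small dimension.

\begin{lemma}\label{lemma:small}
Let $k$ be a field, let $r\in\{2,3\}$, and let $c\in \GL_r(k)$ be non-scalar. There exists $h\in \SL_r(k)$ such that the upper-left $(r-1)\times(r-1)$ block $A$ of $hch^{-1}$ has determinant $1$ and, if $r=3$, is admissible.
\end{lemma}

\begin{proof}
It suffices to find a basis $(\varepsilon_1,\dots,\varepsilon_r)$ in which the matrix of $c$ has such a block. Indeed, rescaling $\varepsilon_r$ adjusts the determinant of the basis and leaves $A$ unchanged.

If $r=2$, we take a non-zero vector $\varepsilon_1$ that is not an eigenvector, and $\varepsilon_2:=c\varepsilon_1-\varepsilon_1$.

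If $r=3$ and $c$ has a cyclic vector $\varepsilon_1$, we take $\varepsilon_2:=c\varepsilon_1$ and $\varepsilon_3:=c\varepsilon_2-2\varepsilon_2+\varepsilon_1$. Then $A=\begin{bmatrix}0&-1\\1&2\end{bmatrix}$ and $\chi_A=(t-1)^2$.

In the remaining case, $\Ker(c-\lambda I_3)$ is a plane for some $\lambda\in k\setminus\{0\}$. We take a non-zero vector $\varepsilon_1$ that is not an eigenvector. The plane spanned by $\varepsilon_1$ and $c\varepsilon_1$ differs from $\Ker(c-\lambda I_3)$, so we can pick $\varepsilon_2$ in the latter and outside of the former. With $\varepsilon_3:=c\varepsilon_1-\lambda^{-1}\varepsilon_1-\varepsilon_2$, we obtain $A=\begin{bmatrix}\lambda^{-1}&0\\1&\lambda\end{bmatrix}$.
\end{proof}

\begin{prop}\label{prop:position}
Every non-central $g\in G$ is conjugate in $G$ to an element $u^-\ell u$, where $u^-\in U_J^-$, $u\in U_J$, and $\ell\in L'_J$ has an admissible component in each factor of $L'_J$.
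\end{prop}

\begin{proof}
This is obvious in the split type $A$, so we consider a row of Table \ref{table}. Write $\rho:=\rho_{\alpha,I}$ and $r:=\dim V_{\alpha,I}$. In the first five rows, $r=2$ and the weights of $V_{\alpha,I}$ are $\omega_\alpha$ and $\omega_\alpha-\alpha$. In the last three, $r=3$ and there is a third weight $\omega_\alpha-\alpha-\beta$, where $\beta\in \Pi\setminus J$ is the only neighbor of $\alpha$. We use a basis of weight vectors, in that order and defined over $\K_\alpha$. Then $\rho$ maps $L'_I$ onto $\SL_r(\K_\alpha)$. We also fix $\gamma\in \Pi\setminus I$, and we let $d$ be the size of the large factor.

\vskip 2mm
\noindent\textbf{Step 1: A generic conjugate.}\\
Consider the following open condition on $x\in \bG$:
\begin{equation}\label{eq:open}
\rho(x) \text{ is invertible and non-scalar, and } \Delta_\gamma(x)^d\neq 1.
\end{equation}
Choose $\tau\in \bT(\overline{\F})$ such that $\alpha(\tau)\neq 1$ and $\omega_\gamma(\tau)^d\neq 1$. If $x\in \bU^-\tau\,\bU$, then by \eqref{eq:corner} the matrix $\rho(x)$ is the product of a lower unitriangular matrix, of the non-scalar diagonal matrix $\rho(\tau)$ and of an upper unitriangular matrix. Hence $x$ satisfies \eqref{eq:open}. By Theorem \ref{theo:Gauss}, some conjugate of $g$ over $\overline{\F}$ satisfies \eqref{eq:open}. As $G$ is dense in $\bG$, so does a conjugate $g_1$ of $g$ in $G$.

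\vskip 2mm
\noindent\textbf{Step 2: Adjusting the corner.}\\
Lemma \ref{lemma:small}, applied to $\rho(g_1)$, yields $h\in L'_I$ with the following property: for $g_2:=hg_1h^{-1}$, the upper-left $(r-1)\times(r-1)$ block $A$ of $\rho(g_2)=\rho(h)\rho(g_1)\rho(h)^{-1}$ has determinant $1$, and it is admissible if $r=3$. As $\gamma\notin I$, we still have $\Delta_\gamma(g_2)=\Delta_\gamma(g_1)$.

If $r=2$, then $\Delta_\alpha(g_2)=\det A=1$ and $\alpha\in \Pi\setminus J$. If $r=3$, then $\alpha=2\omega_\alpha-\omega_\beta$, so the first two weights add up to $\omega_\beta$. The upper-left $2\times 2$ minor of $\rho$ thus agrees with $\Delta_\beta$ on the dense subset $\bU^-\bT\bU$, and hence everywhere. This gives $\Delta_\beta(g_2)=\det A=1$.

In both cases, as $\Pi\setminus J$ is a single Galois orbit, Lemma \ref{lemma:cell} yields $g_2=u^-\ell u$ with $u^-\in U_J^-$, $\ell\in L'_J$ and $u\in U_J$.

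\vskip 2mm
\noindent\textbf{Step 3: The components of $\ell$.}\\
By \eqref{eq:corner}, $\Delta_\gamma(\ell)=\Delta_\gamma(g_2)$, and this scalar depends only on the component of $\ell$ in the large factor. If that component were scalar, it would be an element of $\bT$ of order dividing $d$, and we would get $\Delta_\gamma(\ell)^d=1$. So it is non-scalar, and hence admissible since $d\geq 3$.

If $r=3$, there is also a factor $\SL_2(\K_\alpha)$. The space $V_{\alpha,J}$ is spanned by our first two weight vectors, and $L'_J$ acts on it through the standard representation of that factor. By \eqref{eq:corner}, the corresponding component of $\ell$ is $\rho_{\alpha,J}(\ell)=\rho_{\alpha,J}(g_2)=A$, which is admissible.
\end{proof}

\section{Completing the proof}\label{section:final}

\subsection{Proof of Theorem \ref{theo:main}}

Let $g\in G$ be non-central. As $w_1(G)\,w_2(G)$ is invariant under conjugation, we may assume that $g=u^-\ell u$, as in Proposition \ref{prop:position}. Write
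$$L'_J=\prod_i \SL_{n_i}(\K_i) \qquad \text{and} \qquad \ell=(\ell_i)_i,$$
where each $\K_i$ is $\F$ or $\K$. The group $\bL'_J$ is the product of the corresponding Weil restrictions.

Theorem \ref{theo:pairs}, applied over $\K_i$ to $\ell_i$, provides an open set $\Omega_{\ell_i}$. We shrink it so that it contains only pairs of separable polynomials. Consider the following conditions on $(a,b)\in \bL'_J\times \bL'_J$:
$$(\chi_{a_i},\chi_{b_i})\in \Omega_{\ell_i} \quad \text{for all } i, \qquad \delta_J^-(a)\neq 0, \qquad \delta_J(b)\neq 0.$$
Each of them defines a non-empty open subset: we use Weil restriction for the first ones, and Lemma \ref{lemma:regular} for the last two. By Lemma \ref{lemma:dense}, they are all satisfied by some pair $(a,b)\in w_1(L'_J)\times w_2(L'_J)$.

Theorem \ref{theo:pairs} now gives $\ell_i=a'_ib'_i$, with $a'_i,b'_i$ in $\SL_{n_i}(\K_i)$, $\chi_{a'_i}=\chi_{a_i}$ and $\chi_{b'_i}=\chi_{b_i}$. These polynomials are separable, so $a'_i$ is similar to $a_i$ and $b'_i$ is similar to $b_i$. Set $a':=(a'_i)_i$ and $b':=(b'_i)_i$.

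Conjugation by an element of $\prod_i\GL_{n_i}(\K_i)$ is an automorphism of $L'_J$. Hence $a'\in w_1(L'_J)$ and $b'\in w_2(L'_J)$. Moreover, $a'$ and $b'$ are conjugate to $a$ and $b$ in $\bL'_J(\overline{\F})$, so $\delta_J^-(a')\,\delta_J(b')\neq 0$. By Lemma \ref{lemma:pullback}, $g$ is the product of a conjugate of $a'$ and of a conjugate of $b'$. Therefore $g\in w_1(G)\,w_2(G)$, which proves point (a).

Point (b) follows, since the identity is a value of every word. For the same reason, $w_1(G)\,w_2(G)\,w_3(G)$ contains all non-central elements. Finally, Lemma \ref{lemma:dense} yields a non-central $c\in w_3(G)$. If $g$ is central then $gc^{-1}$ is not, and we write $g=(gc^{-1})\,c$. This proves point (c). \qed

\subsection{On the optimality of the results}\label{section:optimal}

\begin{Rem}
One word is not enough, even in a simple group. A square root of $\operatorname{diag}(2,\frac12,1)$ commutes with it and is therefore diagonal. So this matrix is not a square in $\SL_3(\Q)$.
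\end{Rem}

\begin{Rem}
Central elements must be excluded from point (a), so three words are needed in point (c). Let $n$ be even, and let $k>n^2$ be a power of $2$. If $x^ky^k=-I_n$ in $\SL_n(\Q)$, then $(\lambda\mu)^k=-1$ for some eigenvalues $\lambda$ of $x$ and $\mu$ of $y$. Then $\lambda\mu$ has degree $k$ over $\Q$, whereas it lies in a field of degree at most $n^2$.
\end{Rem}

\begin{Rem}
In Theorem \ref{theo:pairs}, the condition on the eigenvalues cannot be dropped when $n=2$. Let $g\in \SL_2(\R)$ be a quarter turn. For all $x=\begin{bmatrix}a&b\\c&d\end{bmatrix}$ in $\SL_2(\R)$,
$$(\tr x)^2+\bigl(\tr(x^{-1}g)\bigr)^2=(a+d)^2+(b-c)^2=4+(a-d)^2+(b+c)^2\geq 4.$$
Hence a Zariski dense set of pairs of traces is missed. This is why our method says nothing in type $A_1$. As for $B_2$ and $G_2$, every proper standard Levi subgroup is orthogonal to some root, so Lemma \ref{lemma:regular} has no analogue there.
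\end{Rem}

\end{document}
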